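\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{problem}{Index Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}

\title{The index of elliptic families for arbitrary actions of discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the whole Connes--Karoubi character of the index of an elliptic family of pseudodifferential operators with shifts, for a countable group acting by arbitrary diffeomorphisms. Each conjugacy class of finite order contributes a fixed point term in equivariant cohomology, and the classes of infinite order contribute nothing. Nistor's index theorem for foliated bundles is the case of a free and proper action. Another case is a formula for the Fredholm index of operators with shifts, with no assumption on the group or on the action.
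\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a countable group acting smoothly on two manifolds $M$ and $F$. We consider finite sums $\sum P_\gamma\gamma$, where each $P_\gamma$ is a family of pseudodifferential operators on $M$ parametrized by $F$. Such a sum is called elliptic if its principal symbol is invertible over the algebraic crossed product $\Cc(S^*M\times F)\rtimes\Gamma$, with a unit adjoined. When $M$ is the universal cover of a manifold $B$ and $\Gamma=\pi_1(B)$, this describes the leafwise elliptic operators on the foliated bundle $M\times_\Gamma F$. When $M$ is closed and $F$ is a point, it describes Fredholm operators with shifts on $M$.

The index of an elliptic family can be paired with every even periodic cyclic cohomology class of $\Cc(F)\rtimes\Gamma$. These classes have components indexed by the conjugacy classes of $\Gamma$. Nistor \cite{N2} computed the pairing for foliated bundles, where the action on $M$ is free and proper, and for the component of the identity. Our main theorem, in Section 4, computes it for \emph{all actions and all classes}. It gives in particular, for an elliptic operator with shifts $P$ of symbol $u$ on a closed manifold,
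$$
\operatorname{index}P=\sum_{[g],\ g\text{ of finite order}}
\Big\langle \Ch_g(u),\ (-1)^{\dim M^g}\frac{\Td(TM^g\otimes\C)}{\ch_g\lambda_{-1}(N^g\otimes\C)}\Big\rangle .
$$
Here $N^g$ is the normal bundle of the fixed point set $M^g$, and the characteristic classes are equivariant for the centralizer of $g$.

For proper actions much is known. Connes' theorem \cite{C2} covers general foliations at the identity component; see \cite{GL,BH} for approaches by superconnections. The other components are treated, for $F$ a point, in \cite{CWW,PPST}. For actions that are not proper, Fredholm index formulas are known for isometric actions of groups of polynomial growth \cite{NSS} and in special nonisometric cases such as $\Gamma=\mathbb Z$ \cite{SSt}. Savin and Schrohe \cite{SSc} reduce the problem to an algebraic index for a class of groups. The closest results are those of Perrot \cite{P2} and Perrot--Rodsphon \cite{PR}, who allow arbitrary actions and express the component of the identity through the equivariant Todd class. For the other components Perrot \cite{P1} has a residue formula, which involves complete symbols and assumes nondegenerate fixed points. What we add is the formula in characteristic classes at the elements $g\ne1$ of finite order, and the vanishing at the elements of infinite order, whatever their fixed point sets. We do not treat Lie groupoids, as \cite{P1,P2} do, or symbols that are invertible only in a completed crossed product, as \cite{NSS} does.

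The proof has two parts. At elements of finite order we use the formal properties of the Cuntz--Quillen boundary map, following \cite{N2,N3}. We identify the boundary by testing it on flat bundles over closed manifolds, in the spirit of the geometric cycles of \cite{BC}. There the Atiyah--Singer theorem for families applies.

At elements of infinite order the cyclic cohomology need not vanish \cite{Bu,EnM}, and we show instead that it pairs trivially with $K_0$. For traces on a group algebra this is the Bass conjecture, proved recently by OpenAI \cite{O1}. The $\ell^1$ version \cite{O2} can also be applied to the traces that enter the Fredholm index. For families we need cocycles of every degree on an arbitrary crossed product. The strategy of Section 3 comes from \cite{O1}: pass to a high degree $l$, work with connected simplices in a coset graph, and compare their exponential number with the volume $1/l!$. We prove the required geometric statement in full. Our proof replaces the minimal separating sets of \cite{O1} by random partitions with exponential shifts, of the kind used in \cite{MPX}, and the local lemma.

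\section{Statement of the problem}

Manifolds are smooth, Hausdorff, second countable and without boundary. Cohomology has complex coefficients, and $\cO$ denotes the complexified orientation sheaf. Except in Section 3, which is purely algebraic, algebras are complete bornological algebras and cochains are bounded \cite{Me}. Thus $\Cc(Y)\hot\Cc(Y')=\Cc(Y\times Y')$. Crossed products are algebraic, with $(a\gamma)(a'\gamma')=a\gamma(a')\gamma\gamma'$. The groups $K_0$ and $K_1$ of an algebra are the algebraic ones. We write $[g]$ for the conjugacy class of $g$.

Let $n=\dim M\geq1$. The group $\Gamma$ acts by unitaries $U_\gamma$ on $\cH=L^2(M)\oplus\C$, where $L^2(M)$ consists of half-densities and the action on the auxiliary line $\C$ is trivial. Let $\cL$ be the Schatten ideal of exponent $n+1$ on $\cH$. Put $E=\Psi^0_c(M)+\cL$, where $\Psi^0_c(M)$ consists of the classical operators of order $0$ with compactly supported kernel. Then $E/\cL=\Cc(S^*M)$, with $S^*M=(T^*M\smallsetminus0)/\mathbb R_+$. A quantization map splits $E$ linearly as $\cL\oplus\Cc(S^*M)$, and this defines its bornology. Write $A_F=A\hot\Cc(F)$ and $\Sigma=S^*M\times F$. We obtain an extension
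\begin{equation}\label{ext}
0\to\cL_F\rtimes\Gamma\to E_F\rtimes\Gamma\to\Cc(\Sigma)\rtimes\Gamma\to0
\tag{E}
\end{equation}
and its index map $\Ind:K_1(\Cc(\Sigma)\rtimes\Gamma)\to K_0(\cL_F\rtimes\Gamma)$. For a foliated bundle this is, apart from the auxiliary line, the extension used in \cite{N2}.

The formula $\theta((T\otimes f)\gamma)=TU_\gamma\otimes f\gamma$ defines an isomorphism of $\cL_F\rtimes\Gamma$ with $\cL\hot(\Cc(F)\rtimes\Gamma)$. Let $\Tr\in HP^0(\cL)$ be the class extending the operator trace. For $\varphi\in HP^0(\Cc(F)\rtimes\Gamma)$ put
$$
\widehat\varphi=\theta^*(\Tr\otimes\varphi)\in HP^0(\cL_F\rtimes\Gamma).
$$
If $p_0$ is the projection onto the auxiliary line, then $j(f)=p_0\otimes f$ is an equivariant homomorphism $\Cc(F)\to\cL_F$, and $j^*\widehat\varphi=\varphi$.

The cohomological index problem of \cite{N2} takes the following form.

\begin{problem}
Compute $\langle\Ind u,\widehat\varphi\rangle$ for all $u\in K_1(\Cc(\Sigma)\rtimes\Gamma)$ and all $\varphi\in HP^0(\Cc(F)\rtimes\Gamma)$.
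\end{problem}

We list the known results on cyclic cohomology and on index theory that will be used.

\medskip\noindent(1) The group $HP^i(A)$ is the direct limit of the groups $HC^{i+2k}(A)$, and it pairs with $K_i(A)$. There is an external product $\otimes$, given on cyclic cocycles by the cup product $\#$ up to nonzero constants \cite{C1}.

\medskip\noindent(2) An extension $0\to I\to A\to A/I\to0$ with a bounded linear section has a natural boundary map $\partial:HP^0(I)\to HP^1(A/I)$. It satisfies
$$
\langle\Ind u,\psi\rangle=\langle u,\partial\psi\rangle,\qquad
\partial(\omega\otimes\psi)=\omega\otimes\partial\psi,
$$
where $\omega$ is any even class of another algebra \cite{CQ,N3,Me}.

\medskip\noindent(3) Let $A=\bigoplus A_\gamma$ be a $\Gamma$-graded algebra and let $c\subset\Gamma$ be invariant under conjugation. The \emph{component} $\psi_c$ of a cochain $\psi$ equals $\psi$ on $A_{\gamma_0}\times\dots\times A_{\gamma_k}$ if $\gamma_0\cdots\gamma_k\in c$, and is zero there otherwise. The map $\psi\mapsto\psi_c$ is a chain map, natural for graded homomorphisms, so it commutes with the boundary map of a graded extension. Its image in cohomology is denoted $HP^*(A)_c$. A matrix over $A$ involves finitely many degrees. Hence $\langle x,\psi\rangle=\sum_{[g]}\langle x,\psi_{[g]}\rangle$ for $x\in K_i(A)$, with finitely many nonzero terms.

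\medskip\noindent(4) Let a countable group $G$ act on a manifold $Y$. The geometric map of \cite{BN} is an isomorphism
$$
\Phi:\bigoplus_{k\equiv\dim Y+i\ (2)}H^k_G(Y,\cO)\longrightarrow HP^i(\Cc(Y)\rtimes G)_{1}.
$$
It has the following properties \cite{BN,N3}; see also \cite{Cr}.
\begin{itemize}
\item[(a)] It is natural for homomorphisms $G'\to G$.
\item[(b)] It is multiplicative. We need only $\Phi(1\times\xi)=\Phi(1)\otimes\Phi(\xi)$, where the first factor is an oriented even dimensional manifold with an orientation preserving action.
\item[(c)] Suppose that $G$ acts freely and properly, and let $\chi$ be a cut-off function with $\sum\gamma(\chi)^2=1$. The Morita homomorphism $\Cc(Y/G)\to\Cc(Y)\rtimes G$, $a\mapsto\sum\chi\gamma(\chi)a\gamma$, pulls $\Phi(\xi)$ back to $\Phi(\xi)$, under the identification $H^*_G(Y,\cO)=H^*(Y/G,\cO)$.
\item[(d)] For the trivial group, $\langle x,\Phi(\xi)\rangle=\int_Y\ch(x)\xi$, where $\ch$ is the topological Chern character.
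\end{itemize}
To obtain (d) we absorb into $\Phi$ the usual signs and powers of $2\pi i$. In \cite{N2} these powers are placed in the index class instead.

\medskip\noindent(5) Let $\Gamma$ act on $Y$, and let $g$ have finite order. Let $Z$ be its centralizer and $C$ the group it generates. The fixed point set $Y^g$ is a submanifold, whose parts of different dimensions are treated separately. Let $q:\Cc(Y)\rtimes Z\to\Cc(Y^g)\rtimes Z/C$ be the natural homomorphism. Then
$$
HP^*(\Cc(Y)\rtimes\Gamma)_{[g]}\longrightarrow HP^*(\Cc(Y)\rtimes Z)_g
\longleftarrow HP^*(\Cc(Y^g)\rtimes Z/C)_1
$$
are isomorphisms, where the maps are restriction and $q^*$, each followed by taking the component at $g$ \cite{N1,BN,Cr}. Since $C$ is finite, $H^*_{Z/C}(Y^g,\cO)=H^*_Z(Y^g,\cO)$. Together with (4) this defines an isomorphism
$$
\Phi_g:\bigoplus_{k\equiv\dim Y^g+i\ (2)}H^k_Z(Y^g,\cO)\longrightarrow HP^i(\Cc(Y)\rtimes\Gamma)_{[g]}.
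$$
The \emph{Chern character at $g$} of $u\in K_i(\Cc(Y)\rtimes\Gamma)$ is the linear form on equivariant cohomology given by $\langle\Ch_g(u),\xi\rangle=\langle u,\Phi_g(\xi)\rangle$.

\medskip\noindent(6) If $g$ acts with finite order on the fibers of a complex vector bundle, $\ch_g$ is the sum of the Chern characters of the eigenbundles, weighted by the eigenvalues. For a real bundle $T=T^g\oplus N$ with such an action put
$$
\cI_g(T)=(-1)^{\operatorname{rank}T^g}\,\frac{\Td(T^g\otimes\C)}{\ch_g\lambda_{-1}(N\otimes\C)}.
$$
Let $C$ act on a smooth fiber bundle over $Q$, with vertical tangent bundle $T$ and vertical cosphere bundle $S^*T$. A class $v\in K^1_C(S^*T)$, in $K$-theory with compact supports, is the symbol of an equivariant elliptic family equal to the identity outside a compact set. Its analytic index $\ind v\in K^0_C(Q)$ satisfies
$$
\int_{Q^g}\ch_g(\ind v)\,\zeta=\int_{(S^*T)^g}\ch_g(v)\,\cI_g(T)\,\zeta,\qquad\zeta\in H^*(Q^g,\cO).
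$$
This is the index theorem for families \cite{AS4} combined with localization \cite{ASe,AS3}; see \cite{EmM} for the equivariant $K$-theoretic statement without compactness assumptions. Cotangent bundles of fibers are oriented as in \cite{AS3}, and cosphere bundles are oriented as boundaries. The sign of the odd Chern character is the one that commutes with the passage from an invertible symbol to its difference class. Pull-backs along projections are omitted from the notation.

\medskip
Let $Z$ be a countable group. A \emph{test manifold} for $Z$ is a closed oriented even dimensional manifold $W$ with a principal $Z$-bundle $\widetilde W\to W$. For a $Z$-manifold $Y$ we write $Y_W=(\widetilde W\times Y)/Z$. The pull-back to $Y_W$ of an equivariant class $\xi$ is denoted $\xi_W$. For $g$ and $Z$ as in (5), the \emph{index class at $g$} is the $Z$-equivariant characteristic class $\cI_g=\cI_g(TM|_{M^g})$.

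\begin{lemma}\label{detect}
A class $\xi$ in $H^k_Z(Y,\cO)$ or in $H^k_Z(Y)$ is zero if $\xi_W=0$ for all test manifolds $W$. The class $\cI_g$ has no components of degree greater than $2n$.
\end{lemma}

\begin{proof}
It is enough to evaluate $\xi$ on the cycles of the homotopy quotient of $Y$. Each cycle lies over a finite subcomplex $K$ of a simplicial model of $BZ$. Embed $K$ in a Euclidean space of even dimension, and let $W$ be the double of a smooth regular neighborhood. Then $W$ retracts onto $K$, and $W\to K\subset BZ$ makes it a test manifold. The cycle comes from $Y_W$, which proves the first assertion.

On $M^g_W$ the eigenbundles of $g$ in $(TM\otimes\C)_W$ are flat along the horizontal foliation, whose codimension is at most $n$. By Bott's theorem \cite{Bo}, monomials in their Chern classes vanish in degrees greater than $2n$. The second assertion now follows from the first.
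\end{proof}

A ray fixed by an element of finite order is fixed pointwise, so $\Sigma^g=S^*(M^g)\times F^g$. The first factor is canonically oriented. By Lemma \ref{detect}, multiplication by $\cI_g$ therefore takes $\bigoplus_kH^k_Z(F^g,\cO)$ to $\bigoplus_kH^k_Z(\Sigma^g,\cO)$. We shall solve the Index Problem in terms of these maps.

\section{Elements of infinite order}

For a set $X$ let $\Lambda_k(X)=\bigwedge^{k+1}\C[X]$, $k\geq-1$, be the augmented complex of oriented chains of the full simplex on $X$. The following lemma is a chain level version, for paths, of the sparse-chain vanishing theorem of \cite{O1}.

\begin{lemma}\label{paths}
For every integer $D\geq2$ there is $l_0(D)$ with the following property. Let $X$ be a connected graph whose closed balls of radius $1$ have at most $D$ vertices, and let $l\geq l_0(D)$. Then there is an $\Aut(X)$-equivariant chain map $T:\Lambda_*(X)\to\Lambda_*(X)$, equal to the identity in degree $-1$, such that
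$$
T(y_0\wedge\dots\wedge y_l)=0\qquad\text{if }d(y_{i-1},y_i)\leq1\text{ for }i=1,\dots,l.
$$
\end{lemma}

\begin{proof}
Balls of radius $r$ have at most $D^r$ vertices. In particular $X$ is countable.

\emph{Step 1: the chain map of a system of weights.} Let $w\in[0,l]^X$. For a nonempty finite set $\sigma\subset X$, let $\Delta_\sigma$ be the simplex of probability measures on $\sigma$. For $p\in X$ and $t\in\Delta_\sigma$ put
$$
f_p(t)=\sum_{y\in\sigma}t_y\,d(p,y),\qquad h_p(t)=w_p-f_p(t).
$$
Say that $p$ \emph{wins} at $t$ if $h_p(t)\geq h_q(t)$ for all $q\in X$. If $y\in\sigma$ and $\delta$ is the diameter of $\sigma$, then $h_y\geq-\delta$ and $h_p\leq l+\delta-d(p,y)$. So winners exist, they lie in the ball of radius $l+2\delta$ about $y$, and they are determined by the weights in that ball.

The sets $\{t:p\text{ wins at }t\}$ form a finite cover of $\Delta_\sigma$ by compact convex sets. Its nerve $K_w(\sigma)$ consists of the sets of vertices that win at a common point. It is contractible by the nerve theorem, and $K_w(\sigma')\subset K_w(\sigma)$ for $\sigma'\subset\sigma$.

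Define $T_w$ by induction on the degree, starting from the identity in degree $-1$. For an oriented simplex $\sigma$, the chain $T_w(\partial\sigma)$ is a cycle of the augmented complex of $K_w(\sigma)$. Let $T_w(\sigma)$ be the unique chain of least $\ell^2$ norm in $K_w(\sigma)$ with that boundary. Then $T_w$ is a chain map, and $T_{aw}(a\sigma)=aT_w(\sigma)$ for $a\in\Aut(X)$. The chain $T_w(\sigma)$ depends only on the complexes $K_w(\sigma')$, $\sigma'\subset\sigma$. It is therefore a Borel function of $w$ with finitely many values.

Let $B_y$ be the event that $\dim K_w(\sigma)\geq l$ for some path $\sigma=(y_0,\dots,y_l)$ of distinct vertices with $y_0=y$. Outside $B_y$, the map $T_w$ vanishes on all these paths. It suffices to find an $\Aut(X)$-invariant probability measure $\mu$ on $[0,l]^X$ for which all $B_y$ are null. Then $T=\int T_w\,d\mu(w)$ has the required properties.

\emph{Step 2: independent weights.} Put $\beta=4\log D$. Let the $w_p$ be independent, with density $\nu(x)=\beta e^{-\beta x}/(1-e^{-\beta l})$ on $[0,l]$ and distribution function $G$. With $\varepsilon=1/(e^{\beta l}-1)\leq D^{-3l}$ we have
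$$
\nu(x)\leq\beta\,(1-G(x)+\varepsilon)\qquad\text{for all }x\in\mathbb R,
$$
with equality on $[0,l]$.

Fix a path $\sigma$ as above, and let $V_y$ be the ball of radius $3l$ about $y$. Use on $\Delta_\sigma$ the coordinates $s_i=t_{y_i}+\dots+t_{y_l}$, $1\leq i\leq l$. In these coordinates $\Delta_\sigma$ has volume $1/l!$, and
$$
f_p(s)=d(p,y_0)+\sum_{i=1}^l s_i\big(d(p,y_i)-d(p,y_{i-1})\big).
$$
Let $I\subset V_y$ have $l+1$ elements. If $I$ is a simplex of $K_w(\sigma)$, there are $s\in\Delta_\sigma$ and $c\in[-l,l]$ with
$$
w_p=c+f_p(s)\quad(p\in I),\qquad w_q\leq c+f_q(s)\quad(q\in V_y\smallsetminus I).
$$
The affine map $(c,s)\mapsto(c+f_p(s))_{p\in I}$ has a matrix with entries in $[-1,1]$. By Hadamard's inequality its determinant is at most $J=(l+1)^{(l+1)/2}$ in absolute value. If the map is singular, the event $I\in K_w(\sigma)$ is null. Otherwise we change variables. In both cases
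$$
\mathbb P\big(I\in K_w(\sigma)\big)\leq J\int_{-l}^{l}\int_{\Delta_\sigma}
\prod_{p\in I}\nu(c+f_p(s))\prod_{q\in V_y\smallsetminus I}G(c+f_q(s))\,ds\,dc .
$$
Write $G_p=G(c+f_p(s))$. The sum of the integrands over all $I$ is at most
$$
\beta^{l+1}\prod_{p\in V_y}\big((1-G_p+\varepsilon)+G_p\big)=\beta^{l+1}(1+\varepsilon)^{|V_y|}\leq3\beta^{l+1}.
$$
At most $D^l$ paths start at $y$, and therefore
$$
\mathbb P(B_y)\leq6l\,D^l\beta^{l+1}\frac{(l+1)^{(l+1)/2}}{l!}.
$$
The right side decreases faster than any exponential. Choose $l_0(D)\geq1$ so that, for $l\geq l_0(D)$, it is at most $1/(3b)$, where $b=D^{6l}$. The event $B_y$ depends only on the weights in $V_y$. So it shares variables with at most $b$ of the events $B_{y'}$, itself included.

\emph{Step 3: resampling.} We use the theorem of Moser and Tardos \cite[Theorem 1.2]{MT} in the following form. Suppose that finitely many events are determined by finitely many independent variables. Suppose that each has probability at most $1/(3b)$ and shares variables with at most $b\geq2$ of the events, itself included. Repeatedly choose, by any rule, an event that holds, and resample its variables. Then the expected number of times that a given event is chosen is at most $1/(b-1)$.

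We run this procedure equivariantly on $X$; compare \cite{Be}. Start from the weights of Step 2. In each round give the vertices new independent labels, uniform in $[0,1]$. Call $y$ \emph{active} if its label is the smallest in the ball of radius $6l$ about $y$. For every active $y$ such that $B_y$ holds, resample the weights on which $B_y$ depends. These sets of weights are disjoint, so resamplings in the same round do not interact.

What happens at $y$ in the first $k$ rounds is unchanged if we suppress the resampling of all $B_{y'}$ with $d(y,y')>6lk$. The process so truncated is the beginning of a run of the finite procedure. Hence the expected number of resamplings of $B_y$ in $k$ rounds is at most $1$, for every $k$. Almost surely, then, each event is resampled finitely often and each weight is eventually constant. Each $y$ is almost surely active in infinitely many rounds, so the limiting weights lie outside $B_y$. The process is $\Aut(X)$-invariant in law, and we take for $\mu$ the law of the limit.
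\end{proof}

We denote by $\psi_\infty$ the component of a cochain $\psi$ at the set of all elements of infinite order.

\begin{lemma}\label{cocycle}
Let $\Gamma$ be generated by a finite symmetric set $S$ containing $1$, and let $l\geq l_0(|S|+1)$. Every cyclic $l$-cocycle $\psi=\psi_\infty$ on $\C[\Gamma]$ is cohomologous to a cyclic cocycle that vanishes on $(\gamma_0,\dots,\gamma_l)$ whenever $\gamma_1,\dots,\gamma_l\in S$.
\end{lemma}

\begin{proof}
The cyclic cochain complex is the product of its components. So we may assume $\psi=\psi_{[g]}$, with $g$ of infinite order. Let $C$ be the group generated by $g$, let $Z$ be its centralizer, and put $N=Z/C$. We recall Burghelea's description \cite{Bu} of this component.

Put $R_k=\C[C\backslash\Gamma^{k+1}]$. It is a cyclic vector space, whose faces omit an entry, whose degeneracies repeat one, and whose cyclic operator is
$$
t(x_0,\dots,x_k)=(g^{-1}x_k,x_0,\dots,x_{k-1}).
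$$
Each $R_k$ is a free $\C[N]$-module. The map
$$
(x_0,\dots,x_k)\longmapsto(x_k^{-1}gx_0,\ x_0^{-1}x_1,\ \dots,\ x_{k-1}^{-1}x_k)
$$
identifies the $N$-coinvariants of $R$ with the component at $[g]$ of the cyclic vector space of $\C[\Gamma]$. Thus the cyclic cochains at $[g]$ are the $N$-invariant linear forms on Connes' complex $R^\lambda_k=R_k/(1-(-1)^kt)R_k$. The module $R_k^\lambda$ is a direct summand of $R_k$, so it is projective.

We check that $R^\lambda$ is a resolution of $\C$. The Hochschild homology of $R$ is $H_*(C,\C)$. It has dimension one in degrees $0$ and $1$ and vanishes otherwise, and $HH_1$ is spanned by $(1,g)$. In $R^\lambda_1$ we have $(1,g)=-(1,1)$, and $(1,1)$ is the boundary of $(1,1,1)$. In Connes' exact sequence $HH_1\to HC_1$ is onto, so $HC_1=0$. Hence $HC_0\to HH_1$ is onto, and so bijective. This gives $HC_2=0$. For $k\geq3$ the group $HC_k$ embeds in $HC_{k-2}$, so it vanishes too.

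Let $X=C\backslash\Gamma$, with $y$ joined to $ys$ for $s\in S$. This graph is connected, and $N$ acts on it by automorphisms, freely on the vertices. So $\Lambda_k(X)$, $k\geq0$, is a direct summand of the free module $\C[X^{k+1}]$, and these modules form a second projective resolution of $\C$. Define an equivariant chain map $a:R^\lambda\to\Lambda(X)$ by
$$
a(x_0,\dots,x_k)=Cx_0\wedge\dots\wedge Cx_k ,
$$
and let $T$ be given by Lemma \ref{paths}. The map $Ta$ preserves the augmentations, so it is a $\C[N]$-linear homotopy equivalence. Consequently $\psi$ is cohomologous to $c\circ Ta$ for some invariant cocycle $c$ on $\Lambda_l(X)$. This cocycle vanishes on $(x_0,\dots,x_l)$ when all $x_{i-1}^{-1}x_i$ lie in $S$.
\end{proof}

\begin{proposition}
Let $\Gamma$ be a group and $A$ a $\Gamma$-graded complex algebra. Then $\langle x,\varphi_\infty\rangle=0$ for every $x\in K_0(A)$ and every even cyclic cocycle $\varphi$ on $A$.
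\end{proposition}

\begin{proof}
After adjoining a unit and passing to matrices, we may assume that $x$ is the class of an idempotent $e=\sum_{\gamma\in S_0}e_\gamma$ of $A$. Here $S_0$ is finite and symmetric, and contains $1$. Replace $\Gamma$ by the subgroup generated by $S_0$, and $A$ by the corresponding subalgebra. Let $k$ be the degree of $\varphi$. Put $S=S_0^{k+1}$ and choose an even $l\geq l_0(|S|+1)$.

Let $\tau$ be the trace on $\C[\Gamma]$ equal to $1$ on the elements of infinite order and to $0$ on the others. Let $\delta:A\to A\otimes\C[\Gamma]$ be the homomorphism $\delta(a)=a\otimes\gamma$, $a\in A_\gamma$. Then $\varphi_\infty=\delta^*(\varphi\#\tau)$. The periodic class of $\tau$ is represented in degree $l$ by a multiple of $\tau(\gamma_0\cdots\gamma_l)$. By Lemma \ref{cocycle} it is also represented by a cyclic $l$-cocycle $\psi$ that vanishes on $S\times\dots\times S$. Therefore $\langle x,\varphi_\infty\rangle$ is a multiple of $(\varphi\#\psi)(\delta e,\dots,\delta e)$.

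Let $\int_\varphi$ and $\int_\psi$ be the closed graded traces on universal differential forms that correspond to $\varphi$ and $\psi$. By the definition of the cup product, the last number is
$$
\sum_{\gamma_0,\dots,\gamma_{k+l}\in S_0}\Big(\int_\varphi\otimes\int_\psi\Big)
\Big((e_{\gamma_0}\otimes\gamma_0)\prod_{i=1}^{k+l}(de_{\gamma_i}\otimes\gamma_i+e_{\gamma_i}\otimes d\gamma_i)\Big).
$$
In each term that contributes, $\int_\psi$ is applied to the word $\gamma_0\gamma_1\cdots\gamma_{k+l}$ with $l$ letters, other than the first, replaced by their differentials. By the rule $(d\gamma)\gamma'=d(\gamma\gamma')-\gamma\,d\gamma'$, this is a signed sum of forms $\gamma'_0\,d\gamma'_1\cdots d\gamma'_l$, obtained by cutting the word into $l+1$ nonempty blocks with products $\gamma'_i$. A block has at most $k+1$ letters. So every $\gamma'_i$ lies in $S$, and every term is zero.
\end{proof}

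\section{The index theorem for arbitrary actions}

Fix $g\in\Gamma$ of finite order, with $Z$ and $C$ as in (5), and fix a test manifold $W$ for $Z$. For a $Z$-algebra $A$ let $A_W=C^\infty(\widetilde W,A)^Z$ be the algebra of smooth sections of the associated flat bundle over $W$. Thus $\Cc(Y)_W=\Cc(Y_W)$. If $A$ is a $\Gamma$-algebra, then $C$ commutes with $Z$ and so acts on $A_W$ through its action on $A$. We are going to construct a map
$$
\rho_W:HP^*(A\rtimes\Gamma)\longrightarrow HP^*(A_W\rtimes C).
$$

Multiplication $m:Z\times C\to\Gamma$ is a homomorphism. For $\psi\in HP^*(A\rtimes\Gamma)$ let $\kappa\psi$ be the component of $m^*\psi$ at the central element $(1,g)$. It is a class of $A\rtimes(Z\times C)=A'\rtimes Z$, where $A'=A\rtimes C$. Choose a real $\chi\in\Cc(\widetilde W)$ with $\sum_zz(\chi)^2=1$. The formula
$$
\iota(a)=\sum_{z\in Z}\chi\,z(\chi)\,a\,(z\otimes z)
$$
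is a finite sum and defines a homomorphism
$$
\iota:A'_W\longrightarrow(\Cc(\widetilde W)\rtimes Z)\hot(A'\rtimes Z),
$$
natural in the $Z$-algebra $A'$. We have $A'_W=A_W\rtimes C$. With $\omega=\Phi(1)\in HP^0(\Cc(\widetilde W)\rtimes Z)$ we put
$$
\rho_W\psi=\iota^*(\omega\otimes\kappa\psi).
$$

A right module over a crossed product by $C$ is an equivariant module, with $h\in C$ acting by $s\mapsto sh^{-1}$. For a $C$-manifold $Q$ this gives the Green--Julg map $K_i(\Cc(Q)\rtimes C)\to K^i_C(Q)$. It is bijective for $i=0$ and onto for $i=1$, because $\Cc(Q)\rtimes C$ is dense and stable under holomorphic functional calculus in $C_0(Q)\rtimes C$. We use it to define $\ch_g$ on $K_i(\Cc(Q)\rtimes C)$.

\begin{lemma}\label{test}
The map $\rho_W$ is natural for equivariant homomorphisms. It commutes with the boundary maps of equivariant extensions that have a bounded linear section, equivariant or not. If $Y$ is a $\Gamma$-manifold, $\Phi_g(\xi)\in HP^i(\Cc(Y)\rtimes\Gamma)$ and $x\in K_i(\Cc(Y_W)\rtimes C)$, then
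$$
\langle x,\rho_W\Phi_g(\xi)\rangle=\frac1{|C|}\int_{Y^g_W}\ch_g(x)\,\xi_W .
$$
\end{lemma}

\begin{proof}
Naturality is clear. The functors used above preserve extensions with a bounded linear section; for $A\mapsto A_W$ one uses a partition of unity on $W$. The map $\rho_W$ is composed of two pull-backs, the passage to a component, and the product with an even class. Each of these commutes with $\partial$, by (2) and (3).

Since $Z$ acts freely on $\widetilde W$, the fixed point set of $g$ in $Y_W$ is $(Y^g)_W$, so the notation $Y^g_W$ is unambiguous. Let
$$
r:\Cc(Y)\rtimes(Z\times C)\to(\Cc(Y^g)\rtimes Z)\otimes\C[C]
$$
be the restriction to the fixed points. Let $\epsilon$ be the augmentation of $\C[C]$, and let $\tau_g$ be the coefficient of $g$. The homomorphism $qm$ is $r$ followed by $Z\to Z/C$ on the first factor and by $\epsilon$ on the second. So (5) and (4a) give
$$
\kappa\Phi_g(\xi)=\big(r^*(\Phi(\xi)\otimes\epsilon)\big)_{(1,g)}=r^*(\Phi(\xi)\otimes\tau_g).
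$$
For the $Z$-algebra $\Cc(Y^g)$, the homomorphism $\iota$ is the Morita homomorphism $\Cc(Y^g_W)\to\Cc(\widetilde W\times Y^g)\rtimes Z$ followed by the map induced by the diagonal $Z\to Z\times Z$. By (4a), (4b) and (4c), it pulls $\omega\otimes\Phi(\xi)$ back to $\Phi(\xi_W)$. The naturality of $\iota$ now gives
$$
\rho_W\Phi_g(\xi)=r_W^*(\Phi(\xi_W)\otimes\tau_g),
$$
where $r_W:\Cc(Y_W)\rtimes C\to\Cc(Y^g_W)\otimes\C[C]$ is again the restriction.

The minimal idempotents of $\C[C]$ are $p_\alpha=|C|^{-1}\sum_h\alpha(h)h$, for the characters $\alpha$ of $C$. They split $r_{W*}x$ into classes $x_\alpha\in K_i(\Cc(Y^g_W))$. Since $p_\alpha g^{-1}=\alpha(g)p_\alpha$, the element $g$ acts on $x_\alpha$ by $\alpha(g)$. Also $\tau_g(p_\alpha)=\alpha(g)/|C|$. By (4d) the pairing equals $|C|^{-1}\sum_\alpha\alpha(g)\int\ch(x_\alpha)\xi_W$, as stated.
\end{proof}

We can now identify the boundary map of \eqref{ext} on the component of $g$.

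\begin{lemma}\label{boundary}
If $\varphi=\Phi_g(\xi)\in HP^0(\Cc(F)\rtimes\Gamma)$, then
$$
\partial\widehat\varphi=\Phi_g(\cI_g\,\xi)\in HP^1(\Cc(\Sigma)\rtimes\Gamma).
$$
\end{lemma}

\begin{proof}
The isomorphism $\theta$ preserves the grading, so $\widehat\varphi$ lies in the component of $[g]$. By (3) the same holds for $\partial\widehat\varphi$. By (5), $\partial\widehat\varphi=\Phi_g(\eta)$ for some $\eta\in\bigoplus_kH^k_Z(\Sigma^g,\cO)$. In view of Lemma \ref{detect} it suffices to prove $\eta_W=(\cI_g\xi)_W$ for every test manifold $W$.

The finite group $C$ acts on the fiber bundle $(M\times F)_W\to F_W$. Its fiber is $M$ and its vertical cosphere bundle is $\Sigma_W$. Consider the extension
$$
0\to(\cL_F)_W\rtimes C\to(E_F)_W\rtimes C\to\Cc(\Sigma_W)\rtimes C\to0,
$$
and let $v\in K_1(\Cc(\Sigma_W)\rtimes C)$. An invertible matrix representing $v$ lifts to a matrix of smooth families of pseudodifferential operators along the fibers. Under the Green--Julg correspondence this lift is an equivariant elliptic family as in (6).

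The algebra $(\cL_F)_W$ consists of the smooth compactly supported families of Schatten operators on the flat Hilbert bundle $(\cH\times F)_W\to F_W$. It is dense and stable under holomorphic functional calculus in the $C^*$-algebra of compact operators on that bundle, and this remains true after taking crossed products by $C$. So Morita equivalence identifies $K_0((\cL_F)_W\rtimes C)$ with $K^0_C(F_W)$. It takes $\Ind v$ to $\ind v$, by the definition of the analytic index. The inverse identification is induced by the inclusion $j_W$ of $\Cc(F_W)$ as the corner of the auxiliary line. Thus $\Ind v=j_{W*}(\ind v)$.

Using Lemma \ref{test}, property (2), the equality $j^*\widehat\varphi=\varphi$, and finally (6), we get
\begin{align*}
\frac1{|C|}\int_{\Sigma^g_W}\ch_g(v)\,\eta_W
&=\langle v,\rho_W\partial\widehat\varphi\rangle
=\langle v,\partial\rho_W\widehat\varphi\rangle\\
&=\langle j_{W*}(\ind v),\rho_W\widehat\varphi\rangle
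=\langle\ind v,\rho_W\varphi\rangle\\
&=\frac1{|C|}\int_{F^g_W}\ch_g(\ind v)\,\xi_W
=\frac1{|C|}\int_{\Sigma^g_W}\ch_g(v)\,(\cI_g\xi)_W .
\end{align*}
By Segal's localization theorem \cite[Proposition 4.1]{Se}, the restriction $K^1_C(\Sigma_W)\to K^1_C(\Sigma_W^g)$ becomes bijective after localization at $g$. Together with the Chern isomorphism, this shows that the classes $\ch_g(v)$ span $H_c^{\mathrm{odd}}(\Sigma^g_W)$. Both $\eta_W$ and $(\cI_g\xi)_W$ lie in degrees $k$ with $\dim\Sigma^g_W-k$ odd. They are therefore equal, by Poincar\'e duality.
\end{proof}

\begin{theorem}
Let a countable group $\Gamma$ act by diffeomorphisms on the manifolds $M$ and $F$. Let $u\in K_1(\Cc(S^*M\times F)\rtimes\Gamma)$ and let $\varphi\in HP^0(\Cc(F)\rtimes\Gamma)$ be any class. For $g$ of finite order define $\xi_g$ by $\varphi_{[g]}=\Phi_g(\xi_g)$. Then
$$
\langle\Ind u,\widehat\varphi\rangle=\sum_{[g],\ g\text{ of finite order}}
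\Big\langle\Ch_g(u),\ (-1)^{\dim M^g}\frac{\Td(TM^g\otimes\C)}{\ch_g\lambda_{-1}(N^g\otimes\C)}\,\xi_g\Big\rangle ,
$$
and only finitely many terms are nonzero.
\end{theorem}

\begin{proof}
By (3), $\langle\Ind u,\widehat\varphi\rangle$ is the finite sum of the numbers $\langle\Ind u,(\widehat\varphi)_{[g]}\rangle$. Since $\theta$ preserves the grading, $(\widehat\varphi)_{[g]}=\widehat{\varphi_{[g]}}$. If $g$ has infinite order, the number is zero by the Proposition, applied to $A=\cL_F\rtimes\Gamma$ and a cocycle representing $(\widehat\varphi)_{[g]}$. If $g$ has finite order, then (2) and Lemma \ref{boundary} give
$$
\langle\Ind u,\widehat{\varphi_{[g]}}\rangle=\langle u,\partial\widehat{\varphi_{[g]}}\rangle
=\langle u,\Phi_g(\cI_g\xi_g)\rangle=\langle\Ch_g(u),\cI_g\xi_g\rangle .
$$
Summing over the conjugacy classes we obtain the formula.
\end{proof}

We end with the two cases mentioned in the introduction. First let $M$ be the universal cover of $B$ and $\Gamma=\pi_1(B)$. Let $\cF$ be the horizontal foliation of $M\times_\Gamma F$, so that $S^*\cF=\Sigma/\Gamma$. As in \cite{N2}, the index of a leafwise symbol is the index of its image under the Morita homomorphism $\Cc(S^*\cF)\to\Cc(\Sigma)\rtimes\Gamma$. Let $f_0$ be the natural map from $S^*\cF$ to the homotopy quotient of $F$.

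\begin{corollary}
Let $u\in K_1(\Cc(S^*\cF))$, and let $\varphi\in HP^0(\Cc(F)\rtimes\Gamma)$ have identity component $\Phi(\xi)$. Then
$$
\langle\Ind u,\widehat\varphi\rangle=(-1)^n\int_{S^*\cF}\ch(u)\Td(\cF\otimes\C)\,f_0^*\xi .
$$
\end{corollary}

\begin{proof}
We have $M^g=\emptyset$ for $g\neq1$. The remaining term is evaluated by (4c) and (4d).
\end{proof}

For $\varphi=\Phi(\xi)$ this is the main theorem of \cite{N2}.

\begin{corollary}
Let $\Gamma$ act by diffeomorphisms on a closed manifold $M$. Let $P=\sum P_\gamma U_\gamma$ be a finite sum, where the $P_\gamma$ are $r\times r$ matrices of classical pseudodifferential operators of order $0$. Suppose that $u=\sum\sigma_0(P_\gamma)\gamma$ is invertible in $M_r(C^\infty(S^*M)\rtimes\Gamma)$. Then $P$ is Fredholm on $L^2(M)^r$ and
$$
\operatorname{index}P=\sum_{[g],\ g\text{ of finite order}}\langle\Ch_g(u),\cI_g\rangle .
$$
If the nontrivial elements of finite order have at most isolated fixed points, in particular if $\Gamma$ is torsion free, then
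$$
\operatorname{index}P=(-1)^n\langle\Ch_1(u),\Td(TM\otimes\C)\rangle .
$$
\end{corollary}

\begin{proof}
Take for $F$ a point. The representation $T\gamma\mapsto TU_\gamma$ maps \eqref{ext} to the extension defined by the ideal $\cL$ in the bounded operators on $\cH$. On the ideal it equals $(1\otimes\epsilon)\theta$, where $\epsilon$ is now the augmentation of $\C[\Gamma]$. So $P$ is invertible modulo $\cL$, and its Fredholm index is $\langle\Ind u,\widehat\epsilon\,\rangle$. For $g$ of finite order, $\epsilon_{[g]}$ is the sum of the coefficients over $[g]$, which is $\Phi_g(1)$. The Theorem gives the first formula. If $M^g$ is discrete then $S^*(M^g)$ is empty, and this gives the second.
\end{proof}

Under the last hypothesis, the number computed in \cite{P2,PR} by localizing the trace at the identity is thus the Fredholm index itself. In particular it is an integer.

\end{document}
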